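\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Finite extensions of interval exchanges]{Necessary and sufficient conditions for minimality and unique ergodicity of finite extensions of interval exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37E05; Secondary 37A20, 37B10}

\begin{abstract}
We count the minimal components of every $\Z/N\Z$ extension, by a step function, of an interval exchange transformation without connections. This proves two conjectures of Ferenczi and Hubert. When the base is linearly recurrent, we give a necessary and sufficient condition for unique ergodicity, in terms of the divergence of a series, for any number of marked points and any jumps. A related condition holds over every irrational rotation. We show that linear recurrence is equivalent to the unique ergodicity of all minimal finite extensions, abelian or not, with at most two marked points. For more marked points, we determine exactly the jumps for which minimality implies unique ergodicity.
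\end{abstract}
\maketitle

Let $T$ be an interval exchange transformation and $f$ a step function with values in $\Z/N\Z$. W.A. Veech \cite{ve69} discovered that the skew product $T_f$ can be minimal without being uniquely ergodic, already when $T$ is a rotation, $N=2$, and $f$ has one marked point. For this the angle must have unbounded partial quotients. For bounded partial quotients, K.D. Merrill \cite{mer} obtained positive results when no proper partial sum of the jumps of $f$ vanishes, and counter-examples with three marked points. Such examples were also built by J. Chaika \cite{ch}, in answer to a question in \cite{ve75}. M. Guenais and F. Parreau \cite{gp} found a necessary and sufficient condition for every angle, again when no proper partial sum of the jumps vanishes; see also \cite{ce} for double covers of a torus.

Beyond rotations, S. Ferenczi and P. Hubert \cite[Theorems 17 and 21]{fh} proved that minimality implies unique ergodicity when $T$ is linearly recurrent and there is one marked point, or when there are two and the associated covering is fully ramified. Recently P. Baron and E. Shuvaeva \cite{bs} proved unique ergodicity for almost every cyclic slit cover of a uniquely ergodic translation surface. Here we look for conditions which decide every case.

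We begin with minimality. Theorem 1 of \cite{fh} settles it for rotations with one marked point, values $0$ and $1$, and $N$ prime. Conjectures 1 and 2 of that paper concern general $N$ and other values. Theorem \ref{min} below expresses the number of minimal components as a greatest common divisor, for every $N$, every step function and every $T$ satisfying Keane's condition. Both conjectures follow. This part is elementary. It rests on summing the jumps along orbits, an idea used for rotations by I. Oren \cite{or}, who characterized the minimal circle extensions.

Our main results concern unique ergodicity. Let $\ep_k$ be the smallest measure of the set where the equation $f=u\circ T-u$ modulo $d$ fails, among step functions $u$ with at most $k$ discontinuities. For linearly recurrent $T$, we prove that the equation has a measurable solution if and only if $\sum\ep_k<\infty$ (Theorem \ref{crit}). This gives the number of ergodic measures of every $T_f$. For rotations with bounded partial quotients the condition becomes an explicit arithmetic one (Theorem \ref{arith}), and a variant holds for all irrational rotations (Theorem \ref{allrot}). None of these results puts a restriction on the jumps.

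We then determine when minimality implies unique ergodicity. With two marked points it does so without any ramification hypothesis, and for arbitrary permutations of the sheets, as in the examples of E.A. Sataev \cite{sat}. Moreover this property characterizes linear recurrence (Theorem \ref{two}). With any number of marked points, it does so exactly when, modulo each prime factor of $N$, the sets of marked points whose jumps add up to zero are closed under intersection (Theorem \ref{jumps}).

The use of summable sequences of approximations goes back to \cite{ve69}, and our series is a relative of the integral in R. Trevi\~no's sufficient condition for unique ergodicity \cite{tr}. For rotations, the grouping of discontinuities into clusters is a familiar technique, see \cite{mer,gp,cp}. We obtain no necessary and sufficient condition for unique ergodicity when $T$ is neither linearly recurrent nor a rotation.

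\section{Definitions}

\subsection{Interval exchanges and towers}
Let $\lambda$ be Lebesgue measure on $I=[0,1[$. Intervals are closed on the left and open on the right. An \emph{interval exchange transformation} is a bijection $T$ of $I$ which is a translation on each interval of a partition $I_1,\dots,I_r$. Throughout, \emph{$T$ is assumed minimal}: all its orbits are dense.

Let $\Gamma$ be the set of left endpoints of the $I_j$, including $0$. A two-sided orbit is \emph{regular} if it avoids $\Gamma$. Keane's \emph{i.d.o.c. condition} \cite{kea} means here that the points of $\Gamma\setminus\{0\}$ lie on distinct orbits. Let $\Lambda\subset\R$ be the group generated by the $\lambda(I_j)$. It contains $1$, $\Gamma$ and all the numbers $T^jx-x$, hence all the orbits which are not regular.

A \emph{tower} is a sequence of disjoint intervals $B,TB,\dots,T^{\tau-1}B$, its \emph{levels}, on each of which $T$ is a translation. Its \emph{base} is $B$ and its \emph{width} is $\lambda(B)$. For $x\in B$, the set $\{x,\dots,T^{\tau-1}x\}$ is a \emph{column}, with \emph{foot} $x$. The first return map to an interval $J$ partitions $I$ into finitely many \emph{towers over $J$}: their bases partition $J$, and their top levels are mapped into $J$. When $T$ is a rotation we regard $I$ as a circle and allow arcs as levels.

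\begin{definition}
A \emph{balanced sequence at $x_0$} is a sequence of intervals $J_n\ni x_0$, of non-increasing lengths $\ell_n$, together with towers over each $J_n$, such that for some positive constants $c$, $C$ and $\vartheta<1$,
\begin{itemize}
\item $\ell_m\le C\vartheta^{m-n}\ell_n$ for $m\ge n$,
\item all the towers over $J_n$ have width at least $c\ell_n$.
\end{itemize}
\end{definition}

We write $a\asymp b$ when each of $a$, $b$ is at most a constant times the other.

\subsection{Finite extensions}
A \emph{step function} is constant on each interval of a finite partition of $I$. We denote by $k(u)$ the number of discontinuities of a step function $u$ on the circle $\R/\Z$. Its \emph{marked points} are its discontinuities outside $\Gamma$. Thus discontinuities at points of $\Gamma$ are allowed and are not counted as marked points, and our class of functions with at most $q$ marked points contains that of \cite{fh}.

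\begin{definition}
Let $F$ be a finite set and $f$ a step function from $I$ to the permutations of $F$. The \emph{finite extension} $T_f$ acts on $I\times F$ by $T_f(x,s)=(Tx,f(x)s)$. A \emph{solution} is a measurable $h:I\to F$ such that
\begin{equation}\label{eq}
h(Tx)=f(x)h(x)
\end{equation}
almost everywhere. For any measurable $u:I\to F$ we put
$$\err(u)=\lambda\{x: u(Tx)\ne f(x)u(x)\}.$$
\end{definition}

A \emph{$\Z/N\Z$ extension} is given by $T_f(x,s)=(Tx,s+f(x))$ on $I\times\Z/N\Z$. In this case we lift $f$ to $\Z$ without adding discontinuities. We call $f$ a \emph{measurable coboundary modulo $d$} if $f\equiv u\circ T-u \pmod d$ almost everywhere for a measurable integer-valued $u$, and a \emph{step coboundary modulo $d$} if $u$ can be chosen to be a step function.

We write $H_y=\one_{[y,1[}$, and $\Delta u(x)=u(x)-u(x^-)$ for the \emph{jump} of $u$ at $x$. Then
\begin{equation}\label{jump}
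\Delta(u\circ T-u)(x)=\Delta u(Tx)-\Delta u(x)\qquad(x\notin\Gamma).
\end{equation}
For an interval $A$ and $m\in\Z$, a telescoping sum gives an integer step function $u$ with
\begin{equation}\label{strip}
\one_A-\one_{T^mA}=u\circ T-u,\qquad \|u\|_1=|m|\lambda(A).
\end{equation}

The next lemma is standard; compare \cite{fu,bg}.

\begin{lemma}\label{comp}
The $T_f$-invariant finite unions of intervals form a finite algebra. The map $T_f$ is minimal on each of its atoms, which are called the minimal components. If $T$ is uniquely ergodic, the ergodic probability measures of $T_f$ are the normalized restrictions of Lebesgue measure to the atoms of the finite algebra of invariant measurable sets modulo null sets.

For a $\Z/N\Z$ extension, the number of atoms of the first (resp. second) algebra is a divisor $D$ of $N$. For $d\mid N$, the function $f$ is a step (resp. measurable) coboundary modulo $d$ if and only if $d\mid D$.
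\end{lemma}

\begin{proof}
A nonzero element of either algebra projects onto $I$, so there are at most $\#F$ atoms. The $T_f$-towers over a subinterval of a minimal component form an invariant finite union of intervals. Hence they fill the component, which gives minimality. If $T$ is uniquely ergodic, an invariant probability of $T_f$ projects to $\lambda$. It is therefore absolutely continuous, with an invariant density.

For a $\Z/N\Z$ extension, the translations of the fibre permute the atoms transitively. Let $D\Z/N\Z$ be the stabilizer of an atom $E$. There are $D$ atoms, and the fibre of $E$ over $x$ is one class $u(x)$ modulo $D$. The invariance of $E$ gives $f\equiv u\circ T-u\pmod D$. Conversely, if $f\equiv u\circ T-u\pmod d$, then $s-u(x)$ modulo $d$ is invariant, hence constant on $E$. This forces $d\mid D$.
\end{proof}

\subsection{Linear recurrence}
For a word $w=w_0\dots w_{n-1}$ on $\{1,\dots,r\}$, the \emph{cylinder} $[w]=\bigcap_j T^{-j}I_{w_j}$, of \emph{order} $n$, is an interval. The words with nonempty cylinders form the language of $T$.

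\begin{definition}
$T$ is \emph{linearly recurrent} if, for some $K$ and every $n$, each word of length $n$ of its language occurs in each word of length at least $Kn$ of that language.
\end{definition}

We use two known facts about such a $T$. It is uniquely ergodic \cite{du}, and, for a suitable $K\ge1$, all return times to a cylinder of order $n$ lie between $n/K$ and $Kn$ \cite{dhs}.

\begin{lemma}\label{lr}
Let $T$ be linearly recurrent.
\begin{itemize}
\item[(a)] There is $C$ such that every point enters every interval $J$ in fewer than $C/\lambda(J)$ steps.
\item[(b)] For every $x_0$, the cylinders $J_n$ of order $2^n$ containing $x_0$ form a balanced sequence with $\ell_n\asymp2^{-n}$. Each level over $J_n$ lies in one $I_j$ and is a union of levels over $J_{n+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Kac's formula, a cylinder of order $n$ has measure between $1/(Kn)$ and $K/n$. Thus $J$ contains a cylinder of order $\lceil 2K/\lambda(J)\rceil$, which gives (a).

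For $J_n=[w]$, take the towers of base $[Rw]$ and height $|R|$, where $R$ runs through the words read between two consecutive visits to $[w]$. These bases have order at most $(K+1)2^n$, so the sequence is balanced. The levels are nested because the return words of $J_{n+1}$ are concatenations of those of $J_n$.
\end{proof}

\section{Minimality}

For an integer step function $f$ and a regular orbit $O$, let $\sigma_O=\sum_{x\in O}\Delta f(x)$, and choose a point $x_O\in O$ whenever $\sigma_O\neq0$.

\begin{lemma}\label{normal}
There are integers $m_1,\dots,m_r$ and an integer step function $u$ such that
\begin{equation}\label{nf}
f=\sum_O\sigma_OH_{x_O}+\sum_{j=1}^r m_j\one_{I_j}+u\circ T-u .
\end{equation}
If $f$ is a step coboundary modulo $d$, then $d$ divides every $\sigma_O$.
\end{lemma}

\begin{proof}
Put $g=f-\sum\sigma_OH_{x_O}$. We look for a finitely supported $\nu:I\to\Z$ with $\nu(Tx)-\nu(x)=\Delta g(x)$ for all $x\notin\Gamma$. On a regular orbit the jumps of $g$ add up to zero, and we take their partial sums. Any other orbit, when cut after each point of $\Gamma$, splits into two half-lines and finitely many finite segments. No equation links two of these pieces. We solve on each by summation, starting from the infinite end on the half-lines.

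Let $u=\sum\nu(y)H_y$. By \eqref{jump}, $g-u\circ T+u$ is constant on each $I_j$. The last assertion follows by summing \eqref{jump} along $O$.
\end{proof}

This proof computes the $m_j$. When the $\lambda(I_j)$ are rationally independent, they can also be read from
\begin{equation}\label{integral}
\int f\,d\lambda-\sum_O\sigma_O(1-x_O)=\sum_jm_j\lambda(I_j).
\end{equation}

\begin{theorem}\label{min}
Let $T$ satisfy the i.d.o.c. condition. For every $N$ and every step function $f$, the number of minimal components of the $\Z/N\Z$ extension $T_f$ is the greatest common divisor of $N$, all the $\sigma_O$, and $m_1,\dots,m_r$.
\end{theorem}

\begin{proof}
By Lemma \ref{comp}, we must show that $f$ is a step coboundary modulo $d$ if and only if $d$ divides all the $\sigma_O$ and $m_j$. One direction is \eqref{nf}.

For the other, Lemma \ref{normal} gives $d\mid\sigma_O$. Hence $\sum m_j\one_{I_j}\equiv v\circ T-v$ for a step function $v:I\to\Z/d\Z$, and $\Delta v(Tx)=\Delta v(x)$ for $x\notin\Gamma$. The only two points of $\Gamma$ on a common orbit are $T^{-1}0$ and $0$. So, for $y\ne0$, one of the sets $\{T^jy:j\ge0\}$ and $\{T^jy:j<0\}$ avoids $\Gamma$. The value $\Delta v(y)$ is then taken at infinitely many points, and must be zero. Thus $v$ is constant and $d\mid m_j$.
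\end{proof}

\begin{corollary}\label{conj}
Let $T$ be the rotation by an irrational $0<\alpha<1$, and let $f=a_1$ on $[0,\beta[$ and $f=a_2$ on $[\beta,1[$. If $\beta\notin\Z\alpha+\Z$, then $T_f$ has $\gcd(N,a_1,a_2)$ minimal components. If $\beta=m\alpha+n$ with $m,n\in\Z$, their number is
$$\gcd\bigl(N,\ m(a_1-a_2),\ a_2+n(a_1-a_2)\bigr).$$
\end{corollary}

\begin{proof}
In the first case $f=a_1+(a_2-a_1)H_\beta$ is already in the form \eqref{nf}. In the second, all the $\sigma_O$ vanish, and \eqref{integral} reads $a_2+(a_1-a_2)(m\alpha+n)=m_1+(m_2-m_1)\alpha$.
\end{proof}

\begin{remark}
For $(a_1,a_2)=(1,0)$ and $(0,1)$ we find $\gcd(N,m,n)$ and $\gcd(N,m,n-1)$. This is Conjecture 1 of \cite{fh}; its assertion about the flow follows through Lemma 2 of that paper.

Now let $\beta=m\alpha-n$ with $m=\bar mn+1$, and put $X=m(a_1-a_2)$, $Y=a_2-n(a_1-a_2)$. Then $X+\bar mY=a_1+(\bar m-1)a_2$ and $nX+mY=ma_2$. This change of variables has determinant $1$, so there are $\gcd(N,a_1+(\bar m-1)a_2,ma_2)$ minimal components. This proves Conjecture 2 of \cite{fh}.
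\end{remark}

\section{Unique ergodicity}

\subsection{A summability criterion}
For an integer step function $f$ and $d\ge1$, consider \eqref{eq} with $F=\Z/d\Z$, and put
$$\ep_k=\ep_k(f,d)=\inf\{\err(u): u:I\to\Z/d\Z\text{ a step function},\ k(u)\le k\}.$$

\begin{theorem}\label{crit}
Let $T$ be linearly recurrent. Then $f$ is a measurable coboundary modulo $d$ if and only if
$$\sum_{k}\ep_k(f,d)<\infty .$$
Consequently, the number of ergodic probability measures of the $\Z/N\Z$ extension $T_f$ is the largest divisor $d$ of $N$ for which this series converges. In particular, $T_f$ is uniquely ergodic if and only if the series diverges for every prime factor $d$ of $N$.
\end{theorem}

The main step is to show that every solution has summably good approximations. This does not need linear recurrence or commutativity.

\begin{proposition}\label{approx}
Let $h:I\to F$ be a solution of \eqref{eq}. Let $x_0$ be a density point of $\{h=v\}$ for some $v\in F$, and let $(J_n)$ be a balanced sequence at $x_0$. For every $\eta>0$ there are step functions $w_n:I\to F$ such that $\err(w_n)\le\eta\ell_n$ for large $n$, and
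$$\sum_n k(w_n)\ell_n<\infty,\qquad \sum_n\lambda\{w_n\ne w_{n+1}\}<\infty.$$
\end{proposition}

\begin{proof}
We work on the circle, with $n$ large. By the choice of $x_0$,
\begin{equation}\label{dens}
\lambda\{x\in J_n:h(x)\ne v\}=o(\ell_n).
\end{equation}

\emph{Construction.} Put $s_n=\ell_n\min(c,\eta/(k(f)+1))$. Cut each tower over $J_n$ into thinner towers, of widths between $s_n/2$ and $s_n$. On each level $L$ of these, let $w_n$ be a constant $w_n(L)$ which is a most frequent value of $h$ on $L$.

If $f$ is constant on $L$, then by \eqref{eq} the permutation $f(L)$ sends the most frequent values on $L$ to those on $TL$. Going up each tower, we can therefore break ties so that $w_n(TL)=f(L)w_n(L)$ for every such $L$ below the top. By \eqref{dens}, $v$ is the only most frequent value on each subinterval of $J_n$ of length at least $s_n/2$. Hence $w_n=v$ on $J_n$, and the same relation holds for the top levels on which $f$ is constant. So $w_n$ satisfies \eqref{eq} outside at most $k(f)$ levels, and $\err(w_n)\le\eta\ell_n$.

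On a level $T^jB$, the function $h$ agrees with $T^jx\mapsto f(T^{j-1}x)\cdots f(x)v$ outside a set of measure $o(s_n)$, by \eqref{dens}. The latter function has at most $k(f)$ discontinuities, because the levels are disjoint. With $Q=10(k(f)+1)$, we get:

\smallskip
$(*)$ \emph{On every arc of length $4s_n$, $h$ agrees with a step function having at most $Q$ discontinuities, outside a set of measure $o(s_n)$, uniformly in the arc.}
\smallskip

\emph{Averages.} Let $\varphi(x)\in\R^F$ be the basis vector indexed by $h(x)$, and let $A_s(x)$ be the mean of $\varphi$ on $[x-s,x+s]$. The $\xi$-th Fourier coefficient of $A_s$ is $\mu(s\xi)\hat\varphi(\xi)$, where $\mu(t)=\sin(2\pi t)/(2\pi t)$. For $s'\le s$ and $\xi\neq0$,
$$|\mu(s\xi)-\mu(s'\xi)|\le C\min\bigl(1,\ s|\xi|,\ (s'|\xi|)^{-1}\bigr).$$
Put $a=1/(2Q)$. For $(s,s')=(3s_n,as_n)$, or $(2s_n,2s_{n+1})$, the sum over $n$ of the squares of these bounds is bounded independently of $\xi$. Indeed, the terms with $s|\xi|\le1$ and those with $s'|\xi|\ge1$ are dominated by two geometric series, and the number of other terms is bounded. Parseval's identity gives
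\begin{equation}\label{LP}
\sum_n\|A_{3s_n}-A_{as_n}\|_2^2<\infty,\qquad \sum_n\|A_{2s_n}-A_{2s_{n+1}}\|_2^2<\infty .
\end{equation}

Let $\theta=1/(8\#F)$, and let $U_n$ be the set of $x$ for which at least two coordinates of $A_{2s_n}(x)$ are at least $\theta$. We claim that $\sum\lambda(U_n)<\infty$.

Let $x\in U_n$. For $|y-x|\le s_n$, two coordinates of $A_{3s_n}(y)$ are at least $2\theta/3$. Apply $(*)$ to the arc centred at $x$. The points $y$ with $|y-x|\le s_n$ which are farther than $as_n$ from the $Q$ discontinuities form a set of measure at least $s_n$. For these points, $A_{as_n}(y)$ is within $o(1)$ of a basis vector. Hence
$$\int_{|y-x|\le s_n}|A_{3s_n}(y)-A_{as_n}(y)|^2\,dy\ge s_n\theta^2/4 .$$
Integrating over $x\in U_n$ gives $\theta^2\lambda(U_n)\le8\|A_{3s_n}-A_{as_n}\|_2^2$, and the claim follows from \eqref{LP}.

\emph{Conclusion.} If a level $L$ lies in $[x-2s_n,x+2s_n]$, the coordinate $w_n(L)$ of $A_{2s_n}(x)$ is at least $\theta$. So $U_n$ contains the $s_n$-neighbourhood of every discontinuity of $w_n$. These discontinuities are at least $s_n/2$ apart, whence $k(w_n)s_n\le2\lambda(U_n)$. The first series converges.

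For $x\notin U_n$, all coordinates of $A_{2s_n}(x)$ other than $w_n(x)$ are less than $\theta$, so the coordinate $w_n(x)$ exceeds $7/8$. If $x\notin U_n\cup U_{n+1}$ and $w_n(x)\ne w_{n+1}(x)$, it follows that $|A_{2s_n}(x)-A_{2s_{n+1}}(x)|\ge3/4$. By the claim and \eqref{LP}, the second series converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Suppose there is a solution. Apply Proposition \ref{approx} with $\eta=1$ and the sequence of Lemma \ref{lr}(b). For large $n$, the inequality $\ep_k>\ell_{n+1}$ forces $k<k(w_{n+1})$. So the terms with $\ell_{n+1}<\ep_k\le\ell_n$ add up to at most $\ell_nk(w_{n+1})$. Since $\ell_n\asymp\ell_{n+1}$, the series converges.

Conversely, suppose it converges. As $\ep_k$ is non-increasing, there are step functions $u_n$ with $k(u_n)\le2^n$ and $\sum2^n\err(u_n)<\infty$. The difference $g=u_{n+1}-u_n$ is constant on an interval $J$ of length at least $2^{-n-2}$. Adding constants successively to the $u_n$, we may assume $g=0$ on $J$. Also $g\circ T=g$ outside a set of measure at most $\err(u_n)+\err(u_{n+1})$. If the orbit of $x$ reaches $J$ without meeting that set, then $g(x)=0$. By Lemma \ref{lr}(a),
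$$\lambda\{u_{n+1}\ne u_n\}\le C2^{n+2}\bigl(\err(u_n)+\err(u_{n+1})\bigr).$$
By the Borel--Cantelli lemma, $u_n$ converges almost everywhere. The limit is a solution because $\err(u_n)\to0$. The remaining assertions follow from Lemma \ref{comp}.
\end{proof}

\subsection{Rotations}
Let $T$ be the rotation by an irrational $\alpha$, with convergents $p_n/q_n$. Write $\|y\|$ for the distance from $y$ to $\Z$, and $\alpha_n=|q_n\alpha-p_n|$. Recall that $1/(2q_n)<\alpha_{n-1}<1/q_n$, and that
\begin{equation}\label{best}
\|m\alpha\|>1/(2q_n)\qquad(0<|m|<q_n).
\end{equation}

Let $f$ be an integer step function on the circle, with jumps $e_0,\dots,e_q$ at points $\zeta_0<\dots<\zeta_q$ of $I$ and no other jumps. For a nonempty set $P$ of indices, put $\sigma_P=\sum_{i\in P}e_i$ and $\zeta_P=\zeta_{\min P}$. A partition $\cP$ of $\{0,\dots,q\}$ is \emph{admissible} if $d\mid\sigma_P$ for all $P\in\cP$; the trivial partition always is. We attach to $\cP$ the finite set $Y(\cP)$ made of the real numbers
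$$\zeta_i-\zeta_P\quad(i\in P\in\cP)\qquad\text{and}\qquad y_\cP=\frac1d\Bigl(\int f\,d\lambda+\sum_{P\in\cP}\sigma_P\zeta_P\Bigr).$$
Finally we put
$$|y|_n=\|q_ny\|+\|q_{n+1}y\|,\qquad \delta_n=\min_{\cP\ \rm admissible}\ \max_{y\in Y(\cP)}|y|_n .$$

\begin{theorem}\label{arith}
Let $\alpha$ have bounded partial quotients. Then $f$ is a measurable coboundary modulo $d$ if and only if $\sum_n\delta_n^2<\infty$.
\end{theorem}

The sufficient condition in \cite[Th\'eor\`eme 2]{gp} uses one fixed partition. Here the partition is allowed to change with $n$.

\begin{proof}
Constants may depend on $\alpha$, $f$ and $d$. For an integer step function $g$, put
$$E_n(g)=\inf_u\Bigl(\frac{k(u)}{q_n}+q_n\lambda\{g\not\equiv u\circ T-u \bmod d\}\Bigr),$$
where $u$ runs through the step functions with values in $\Z/d\Z$. This quantity is subadditive in $g$, and $E_n(f)=\inf_k(k/q_n+q_n\ep_k)$. The rotation is linearly recurrent. By Theorem \ref{crit}, it is enough to show that $\sum\ep_k$ and $\sum E_n(f)^2$ converge together, and that $E_n(f)\asymp\delta_n$ whenever one of the two is small.

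\emph{First step: the two series.} Let $\kappa_n$ be the least $k$ with $\ep_k\le k/q_n^2$. The monotonicity of $\ep_k$ gives $\kappa_n-1\le q_nE_n(f)\le2\kappa_n$. Moreover
$$\sum_n\frac{\kappa_n^2}{q_n^2}=\sum_{k\ge0}(2k+1)\sum_{n:\ k<\kappa_n}q_n^{-2}.$$
For $k\ge1$, the inner sum is over the $n$ with $q_n^{-2}<\ep_k/k$. It is comparable to $\ep_k/k$, since $q_{n+2}\ge2q_n$ and $q_{n+1}\asymp q_n$. So the two series converge together.

\emph{Second step: the meaning of $|y|_n$.} We have
\begin{equation}\label{norm}
|y|_n\asymp\min\{|m|/q_n+q_n|t| : y=m\alpha+l+t,\ m,l\in\Z\}.
\end{equation}
The upper bound for $|y|_n$ is immediate. For the other, write $q_jy=b_j+\xi_j$ with $b_j\in\Z$ and $|\xi_j|=\|q_jy\|$, for $j=n,n+1$. Solve the unimodular system $mp_j+lq_j=b_j$, and put $t=y-m\alpha-l$. Then $\xi_j=q_jt+m(q_j\alpha-p_j)$. This system in $(t,m)$ has determinant $\pm1$, which gives $|m|\le q_{n+1}|y|_n$ and $|t|\le\alpha_n|y|_n$.

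\emph{Third step: $E_n(f)=O(\delta_n)$ when $\delta_n$ is small.} Let
$$\psi_{a,y}(x)=\lfloor x-a\rfloor-\lfloor x-a-y\rfloor .$$
This function on the circle has integral $y$, a jump $+1$ at $a$ and a jump $-1$ at $a+y$. It satisfies $\psi_{a,y+y'}=\psi_{a,y}+\psi_{a+y,y'}$. In particular $\psi_{b,\alpha}-\psi_{0,\alpha}=\psi_{\alpha,b}-\psi_{\alpha,b}\circ T$. It follows that, for $y=m\alpha+l+t$,
\begin{equation}\label{psi}
E_n(\psi_{a,y}-l-m\psi_{0,\alpha})\le2|m|/q_n+q_n|t| .
\end{equation}

Let $\cP$ realize $\delta_n$, and put $y_i=\zeta_i-\zeta_P$ for $i\in P$. The function
$$f+\sum_{P\in\cP}\sum_{i\in P}e_i\psi_{\zeta_P,y_i}+\sum_{P\in\cP}\sigma_P\psi_{0,\zeta_P}$$
has no jump. So it is an integer constant, equal to its integral $c_0=dy_\cP+\sum e_iy_i$. Take decompositions $y_i=m_i\alpha+l_i+t_i$ and $y_\cP=m\alpha+l+t$ which are optimal in \eqref{norm}. Put $L=c_0-\sum e_il_i$ and $M=-\sum e_im_i$. Since $d\mid\sigma_P$, \eqref{psi} gives $E_n(f-L-M\psi_{0,\alpha})=O(\delta_n)$. On the other hand,
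$$(M-dm)\alpha+(L-dl)=dt+\sum e_it_i=O(\delta_n/q_n),$$
and $M-dm=O(\delta_nq_n)$. For small $\delta_n$, \eqref{best} forces $M=dm$ and $L=dl$. Hence $E_n(f)=O(\delta_n)$.

\emph{Fourth step: $\delta_n=O(E_n(f))$ when $E_n(f)<1/2$.} Take $u$ with $k=k(u)$ and $\ep=\err(u)$ satisfying $k/q_n+q_n\ep<1/2$. Write
$$f=u\circ T-u+g+d\phi,$$
where $u$ and $g$ take values in $\{0,\dots,d-1\}$, $\phi$ is an integer step function, and $\lambda\{g\ne0\}=\ep$.

We build a finite graph on points of the circle. Draw an edge from $x$ to $Tx$, with label $(1,0)$, whenever $\Delta u(Tx)\ne0$. Draw an edge from $x$ to $x+t$, with label $(0,t)$, whenever $[x,x+t[$ is a maximal arc on which $g$ is a nonzero constant. The vertices are the ends of these edges and the $\zeta_i$.

The signed sum $(m,t)$ of the labels along a simple path or cycle satisfies $|m|\le k$ and $|t|\le\ep$. For a cycle we also have $m\alpha+t\in\Z$, so $(m,t)=(0,0)$ by \eqref{best}. The connected components induce a partition $\cP$ of the indices. Choose a root in each component, taking $\zeta_P$ in the component corresponding to $P$. Each vertex $x$ then has well-defined coordinates $(m(x),t(x))$, obtained by summing labels from the root, and $x$ differs from its root by $m(x)\alpha+t(x)$ modulo $1$.

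The function $\Delta f-d\Delta\phi$ is a sum of one term for each edge. That term takes opposite values, of modulus less than $d$, at the two ends of the edge, and vanishes elsewhere. Hence $\Delta\phi$ is supported on the vertices. Its sum is $\sigma_P/d$ on the component of $P$, and zero on a component containing no $\zeta_i$. In particular $\cP$ is admissible. Summing $\Delta f-d\Delta\phi$ against the coordinates, edge by edge, we also get
$$\sum_x\Delta\phi(x)m(x)=O(k),\qquad \sum_x\Delta\phi(x)t(x)=O(\ep).$$
Since $\int\phi\,d\lambda\equiv-\sum_x x\,\Delta\phi(x)\pmod 1$, we find
$$y_\cP\equiv\frac1d\int g\,d\lambda-\sum_x\Delta\phi(x)\bigl(m(x)\alpha+t(x)\bigr)\pmod 1 .$$
By \eqref{norm}, every $y\in Y(\cP)$ satisfies $|y|_n=O(k/q_n+q_n\ep)$. Taking the infimum over $u$ ends the proof.
\end{proof}

\noindent{\bf Example.} Take $f=\one_{[0,\beta[}-\one_{[t,t+\beta[}$ with $0<\beta<t<t+\beta<1$, the kind of function used in \cite{mer,ch}. For $d\ge3$ there are three admissible partitions, all with $y_\cP=0$, and $\delta_n=\min(|\beta|_n,|t|_n)$. So, for bounded partial quotients and odd $N\ge3$, the extension $T_f$ is uniquely ergodic if and only if
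$$\sum_n\min(|\beta|_n,|t|_n)^2=\infty .$$

For an arbitrary angle, our criterion is stated in terms of best approximate solutions. Among the step functions $u:I\to\Z/d\Z$ with $\err(u)<1/(2q_n)$, let $u_n$ be any one with the fewest discontinuities. Such functions exist: start with a constant on a short arc and extend it by \eqref{eq} up the towers. Put
$$\dist(u,u')=\min_{b\in\Z/d\Z}\lambda\{u-u'\ne b\}.$$

\begin{theorem}\label{allrot}
For every irrational $\alpha$, a step function $f$ is a measurable coboundary modulo $d$ if and only if $\sum_n\dist(u_n,u_{n+1})<\infty$.
\end{theorem}

\begin{proof}
If the series converges, then after adding constants the $u_n$ converge almost everywhere, and the limit is a solution.

Conversely, suppose there is a solution. For $n\ge3$, an arc of length $\alpha_{n-2}+\alpha_{n-1}$ carries two towers, of widths $\alpha_{n-2}$ and $\alpha_{n-1}$. Each step of the subtractive Euclidean algorithm on the two widths corresponds to inducing on a shorter arc. So every arc of length $\ell_n=2\alpha_{n-1}+\alpha_n$ carries two towers, of widths $\alpha_{n-1}+\alpha_n$ and $\alpha_{n-1}$. As $\ell_{n+2}\le\ell_n/2$, this gives a balanced sequence at every point, with $1<q_n\ell_n<3$.

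Let $w_n$ be given by Proposition \ref{approx} with $\eta=1/6$. For large $n$ we have $\err(w_n)<1/(2q_n)$, and so $k(u_n)\le k(w_n)$. The function $g=u_n-w_n$ satisfies $g\circ T=g$ outside a set of measure less than $1/q_n$. Hence it takes a constant value $b$ along some orbit segment of length $q_n$. The Denjoy--Koksma inequality states that a Birkhoff sum of length $q_n$ differs from $q_n$ times the integral by at most the total variation. Applied to the indicator of $\{g\ne b\}$, it gives $q_n\lambda\{g\ne b\}\le2k(w_n)$. Thus $\dist(u_n,w_n)\le2k(w_n)\ell_n$, and we conclude by Proposition \ref{approx} and the triangle inequality.
\end{proof}

\subsection{Two marked points}\label{stwo}

\begin{theorem}\label{two}
For a minimal interval exchange transformation $T$, the following are equivalent:
\begin{itemize}
\item[(i)] $T$ is linearly recurrent;
\item[(ii)] in every finite extension of $T$ with at most two marked points, each minimal component is uniquely ergodic;
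\item[(iii)] for some $N\ge2$, every minimal $\Z/N\Z$ extension of $T$ with at most two marked points is uniquely ergodic.
\end{itemize}
\end{theorem}

The following setting will serve again in Section \ref{sany}. Let $T$ be linearly recurrent, and let $h$ be a solution of \eqref{eq}. Take a density point of a set $\{h=v\}$, and the towers of Lemma \ref{lr}(b) at that point. For $x\in J_n$ with return time $\tau$, put $f_n(x)=f(T^{\tau-1}x)\cdots f(x)$. Inside a base, $f_n$ can be discontinuous only at the foot of the column of a marked point. Let
$$B_n=\{x\in J_n:f_n(x)v\ne v\}.$$
Almost every $x\in B_n$ satisfies $h(x)\ne v$ or $h(T^\tau x)\ne v$, so \eqref{dens} gives
\begin{equation}\label{bad}
\lambda(B_n)=o(\ell_n).
\end{equation}
\emph{If some $B_n$ is empty, then $h$ is almost everywhere a step function.} Indeed, extending the constant $v$ from $J_n$ up the towers then gives a step solution $u$. The invariant set $\{u=h\}$ has positive measure, hence full measure.

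Close each base over $J_n$ into a circle, and glue these circles together at the left endpoints of the bases. We get a metric graph $W_n$ with one vertex $*$. Let $\pi_n:[0,1]\to W_n$ send each point to the foot of its column, with $\pi_n(1)=*$. Let $D_n(x,y)$ be the distance from $\pi_nx$ to $\pi_ny$. Note that $\pi_n(0)=*$. We need two properties.
\begin{itemize}
\item[(P1)] If $\pi_nx=\pi_ny$, then $\pi_mx=\pi_my$ for all $m\ge n$. Indeed, each column over $J_n$ lies in a column over $J_m$, and endpoints of levels remain endpoints of levels.
\item[(P2)] If $|x-y|\le c\ell_n/2$, then $D_n(x,y)=|x-y|$. Indeed, $\pi_n$ is a path of unit speed which never backtracks, and every circle has length at least $c\ell_n$.
\end{itemize}
Fix $\rho>0$ such that $\rho\ell_n\le c\ell_{n+1}/2$ for all $n$. The next lemma extends a classical property of rotations with bounded partial quotients; see \cite[Section 2.1]{cp}.

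\begin{lemma}\label{exp}
If $D_n(x,y)\le\rho\ell_n$ for all large $n$, then $D_n(x,y)=0$ for all large $n$.
\end{lemma}

\begin{proof}
Suppose first that, for some large $n$, a shortest path from $\pi_nx$ to $\pi_ny$ does not have $*$ in its interior. It is then the image of a segment with endpoints $x'$, $y'$ in the closure of a base. By (P1), $D_m(x,y)=D_m(x',y')$ for $m\ge n$. If this number equals $|x'-y'|$, as it does for $m=n$, then $|x'-y'|\le\rho\ell_m$, and by (P2) the same equality holds for $m+1$. Thus $|x'-y'|\le\rho\ell_m$ for all $m\ge n$, and $x'=y'$.

Otherwise we have $0<D_n(x,0)\le\rho\ell_n$ for all large $n$. But the first case applies to the pair $(x,0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
\emph{(i) implies (ii).} The fibres of an invariant measurable set form a solution of \eqref{eq} for the action of $f$ on the subsets of $F$. By Lemma \ref{comp}, it suffices to show that every solution, for any finite $F$ and at most two marked points, is almost everywhere a step function. Suppose not, so that every $B_n$ is nonempty.

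We claim that $B_n$ is not an interval when $n$ is large. Suppose it is, and let $m\ge n$ be the largest integer with $\lambda(B_n)\le c\ell_m/2$. By (P2), no column over $J_m$ meets $B_n$ twice. If the column of $x\in J_m$ meets $B_n$, then $f_m(x)$ is a product of values of $f_n$, exactly one of which does not fix $v$. Hence $x\in B_m$. It follows that
$$\lambda(B_m)\ge\lambda(B_n)>c\ell_{m+1}/2\ge\rho\ell_m,$$
which contradicts \eqref{bad}.

Now cut the bases over $J_n$ at the feet of the marked points. The set $B_n$ is a union of the resulting pieces, and by \eqref{bad} it omits the longest piece of each base. So it has at most two pieces. By the claim it has exactly two, and they are not adjacent. There are therefore two distinct feet, both interior to bases. Whether they lie in one base or in two, each piece of $B_n$ joins one of these feet to an end of its base. Thus each marked point $\zeta$ satisfies
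$$0<D_n(\zeta,0)\le\lambda(B_n)=o(\ell_n)$$
for all large $n$. This contradicts Lemma \ref{exp}.

\emph{(ii) implies (iii)} trivially.

\emph{(iii) implies (i).} We first recall an argument of M. Boshernitzan (see \cite{bbl}): if $\lambda[w]\ge b/|w|$ for some $b>0$ and all words $w$ of the language, then $T$ is linearly recurrent. Let $|w|=n$, and let $x\in[w]$ have return time $\tau$. For $0\le j<\tau$, let $Z_j$ be the cylinder of order $n+j$ containing $x$. The sets $T^jZ_j$ are disjoint, because a point of $T^jZ_j$ last visited $[w]$ exactly $j$ steps before. Hence $\sum_{j<\tau}b/(n+j)\le1$, and $\tau\le e^{1/b}n$. This gives linear recurrence.

So, if $T$ is not linearly recurrent, there are cylinders of order $n$ and length $\eta$ with $n\eta$ arbitrarily small. Among the first $n$ iterates of such a cylinder, one shares its left end with some $I_j$, and one shares its right end with some $I_{j'}$. Passing to a subsequence, we obtain $\gamma\in\Gamma$, $\gamma'\in\Gamma\cup\{1\}$, integers $m_j$ and lengths $\eta_j>0$ such that
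\begin{itemize}
\item $T^{m_j}$ translates $[\gamma,\gamma+\eta_j[$ onto $[\gamma'-\eta_j,\gamma'[$,
\item $\eta_{j+1}\le\eta_j/4$ and $\sum|m_j|\eta_j<\infty$.
\end{itemize}
Put $g_y=\one_{[\gamma,\gamma+y[}-\one_{[\gamma'-y,\gamma'[}$. For $0\le y\le\eta_j$, with $A=[\gamma,\gamma+\eta_j-y[$ and $A'=[\gamma,\gamma+y[$, we have
$$g_{\eta_j-y}-g_y=(\one_A-\one_{T^{m_j}A})-(\one_{A'}-\one_{T^{m_j}A'}).$$
By \eqref{strip}, this equals $u\circ T-u$ for an integer-valued $u$ with $\|u\|_1\le|m_j|\eta_j$.

Given $j_1<j_2<\cdots$, let $y_i=\eta_{j_i}-\eta_{j_{i+1}}+\eta_{j_{i+2}}-\cdots$. Then $y_i=\eta_{j_i}-y_{i+1}$, and $g_{y_i}\to0$ in $L^1$. Summing the identities above gives $g_{y_1}=h\circ T-h$ with $h\in L^1$ integer-valued.

Since $\frac34\eta_{j_1}\le y_1\le\eta_{j_1}$, the number $y_1$ determines $j_1$, and then the whole sequence $(j_i)$. So it takes uncountably many values, and we can choose $2y_1\notin\Lambda$. The two marked points $\gamma+y_1$ and $\gamma'-y_1$ of $g_{y_1}$ then lie on distinct regular orbits, and each carries a jump $-1$. By Lemmas \ref{comp} and \ref{normal}, the $\Z/N\Z$ extension by $g_{y_1}$ is minimal for every $N\ge2$. It is not uniquely ergodic, because the $N$ level sets of $s-h(x)$ are invariant.
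\end{proof}

\subsection{Any number of marked points}\label{sany}
Let $e_1,\dots,e_q$ be nonzero elements of $\Z/N\Z$. For a prime $p\mid N$, put
$$\cZ_p=\Bigl\{U\subset\{1,\dots,q\}:\sum_{i\in U}e_i\equiv0\pmod p\Bigr\}.$$
We say that $f$ is \emph{of type} $(e_1,\dots,e_q)$ if it has exactly $q$ marked points $\zeta_1<\dots<\zeta_q$, with these jumps.

\begin{theorem}\label{jumps}
\leavevmode
\begin{itemize}
\item[(a)] Suppose that $\cZ_p$ is closed under intersection for every prime $p\mid N$. If $T$ is linearly recurrent, then every minimal $T_f$ with $f$ of type $(e_1,\dots,e_q)$ is uniquely ergodic.
\item[(b)] Suppose that some $\cZ_p$ is not closed under intersection. Then, for every minimal $T$, there is $f$ of type $(e_1,\dots,e_q)$ such that $T_f$ is minimal and not uniquely ergodic.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{jumps}(a)]
By Lemma \ref{comp}, it suffices to show that a solution $h$ modulo a prime $p\mid N$ is almost everywhere a step function. We use the setting of Section \ref{stwo}, with $F=\Z/p\Z$. Then $B_n=\{f_n\ne0\}$, and the jump of $f_n$ at a point $z\ne*$ is the sum of the $e_i$ with $\pi_n\zeta_i=z$.

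Put $\zeta_0=0$. For $0\le i,j\le q$, write $i\approx j$ if every member of $\cZ_p$ contains both or neither of $i$, $j$. The family $\cZ_p$ is closed under intersections, and hence under differences. So every class of $\approx$ other than the class of $0$ belongs to $\cZ_p$.

We claim that $i\approx j$ implies $D_n(\zeta_i,\zeta_j)=o(\ell_n)$. The ratios $D_n(\zeta_i,\zeta_j)/\ell_n$ are bounded, so it is enough to check this along a subsequence on which all of them converge. Group the indices into \emph{clusters}, two indices being together when the limit is zero. For a cluster not containing $0$, the feet lie in an interval of length $o(\ell_n)$ inside one base. On each side of it, within the same base, there is an interval of length $\asymp\ell_n$ containing no foot of a marked point. The function $f_n$ is constant on each of these two intervals, hence zero there by \eqref{bad}. So the cluster belongs to $\cZ_p$. Equivalent indices therefore lie in the same cluster, which is the claim.

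By Lemma \ref{exp}, for large $n$ we have $\pi_n\zeta_i=\pi_n\zeta_j$ whenever $i\approx j$. The indices with a given foot $z\ne*$ thus form a union of classes not containing $0$, and $f_n$ has no jump at $z$. So $f_n$ is constant on each base, and $B_n$ is empty by \eqref{bad}.
\end{proof}

For (b), we carry over to interval exchanges the alternating construction used for rotations in \cite{mer,ch}. Put $g_{\beta,t}=H_0-H_\beta-H_t+H_{\beta+t}$.

\begin{lemma}\label{four}
For every minimal $T$ there are $\beta,t>0$, with $\beta+t<1$, such that $\beta$, $t$ and $\beta+t$ lie on three distinct regular orbits, and $g_{\beta,t}=h\circ T-h$ for an integer-valued $h\in L^1$.
\end{lemma}

\begin{proof}
Call a pair $(\beta,t)$ \emph{closed} if $\beta=T^a0$, $t=T^b0$ and $\beta+t=T^{a+b}0$ for some $a,b\ge0$. The pair $(0,0)$ is closed, and $g_{0,0}=0$.

Let $(\beta,t)$ be closed. For small $\eta>0$, the map $T^a$ is the translation by $\beta$ on $[t,t+\eta]$. By minimality there are arbitrarily small such $\eta$ with $t+\eta$ in the forward orbit of $0$. Then $(\beta,t+\eta)$ is closed, and
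$$g_{\beta,t+\eta}-g_{\beta,t}=\one_A-\one_{T^aA},\qquad A=[t,t+\eta[ .$$
By \eqref{strip}, this equals $u\circ T-u$ with $\|u\|_1=a\eta$. By symmetry we can move $\beta$ in the same way.

Alternate the two moves, with steps so small that these norms are summable and $\beta+t$ stays below $1/2$. The limit pair gives the required $h$. Enumerate the countably many lines on which one of $\beta$, $t$, $\beta+t$, $\beta-t$ takes a given value in $\Lambda$. We can choose the $j$-th pair of moves to end off the $j$-th line, and all later moves so small that the limit stays off it. The three limit points then lie outside $\Lambda$ and are distinct modulo $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jumps}(b)]
Lift the $e_i$ to $\Z$. Take $U,V\in\cZ_p$ with $\sum_{i\in U\cap V}e_i=-s\not\equiv0\pmod p$. The sums over $U\setminus V$ and $V\setminus U$ are both $s$ modulo $p$. Let $\beta$ and $t$ be given by Lemma \ref{four}. Since orbits are dense, we can choose $\zeta_1<\dots<\zeta_q$ outside $\Gamma$, with $\zeta_i$ on the orbit of $\beta$, $t$, $\beta+t$ or $0$ according as $i$ lies in $U\setminus V$, $V\setminus U$, $U\cap V$ or none of these.

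The jumps of $\sum e_iH_{\zeta_i}+sg_{\beta,t}$ add up to zero modulo $p$ on every regular orbit. By Lemma \ref{normal}, there is an integer function $\chi$, constant on each $I_j$, such that $f=\sum e_iH_{\zeta_i}-\chi$ differs from $-sg_{\beta,t}$ by a step coboundary modulo $p$. So $f$ is a measurable coboundary modulo $p$. It is not a step coboundary modulo $p$, since its jumps add up to $s$ modulo $p$ on the orbit of $\beta$.

It remains to treat each other prime $p'\mid N$. The group $\Lambda$ is finitely generated and nonzero, so some $\lambda(I_j)$ is not in $p'\Lambda$. We claim that $\one_{I_j}$ is not a step coboundary modulo $p'$. Otherwise write $\one_{I_j}=u\circ T-u+p'\phi$, with integer step functions $\phi$ and $0\le u<p'$. By \eqref{jump}, $\Delta u$ is constant modulo $p'$ along each regular orbit, hence zero there. So all the discontinuities of $u$ and $\phi$ lie in $\Lambda$, and $\lambda(I_j)=p'\int\phi\,d\lambda\in p'\Lambda$, a contradiction.

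If $f$ is a step coboundary modulo $p'$, we add $b\one_{I_j}$ to it, where $b$ is $1$ modulo $p'$ and $0$ modulo the other prime factors of $N$. This does not change the type of $f$. In the end $f$ is a step coboundary modulo no prime factor of $N$, so $T_f$ is minimal by Lemma \ref{comp}. It is still a measurable coboundary modulo $p$, so $T_f$ is not uniquely ergodic.
\end{proof}

\begin{remark}
The function $g_{\beta,t}$ of Lemma \ref{four} has three marked points and no other discontinuity in $]0,1[$, so it belongs to the class considered in \cite{fh}. By Lemmas \ref{comp} and \ref{normal}, it defines a minimal and not uniquely ergodic extension for every $N\ge2$. Thus there is no minimal $T$ for which ``two'' can be replaced by ``three'' in assertion (iii) of Theorem \ref{two}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bs} P. BARON, E. SHUVAEVA: Unique ergodicity of branched covers of translation surfaces, arXiv:2606.05492.

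\bibitem{bg} V. BERTH\'E, H. GOULET-OUELLET, C.-F. NYBERG-BRODDA, D. PERRIN, K. PETERSEN: Density of group languages in shift spaces, arXiv:2403.17892.

\bibitem{bbl} A. BESBES, M. BOSHERNITZAN, D. LENZ: Delone sets with finite local complexity: linear repetitivity versus positivity of weights, Discrete Comput. Geom. 49 (2013), 335--347.

\bibitem{ch} J. CHAIKA: Skew products over rotations with exotic properties, arXiv:1105.3632.

\bibitem{ce} Y. CHEUNG, A. ESKIN: Slow divergence and unique ergodicity, arXiv:0711.0240.

\bibitem{cp} J.-P. CONZE, A. PI\c{E}KNIEWSKA: On multiple ergodicity of affine cocycles over irrational rotations, arXiv:1209.3798.

\bibitem{du} F. DURAND: Linearly recurrent subshifts have a finite number of non-periodic subshift factors, Ergodic Theory Dynam. Systems 20 (2000), 1061--1078; corrigendum and addendum, 23 (2003), 663--669.

\bibitem{dhs} F. DURAND, B. HOST, C. SKAU: Substitutional dynamical systems, Bratteli diagrams and dimension groups, Ergodic Theory Dynam. Systems 19 (1999), 953--993.

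\bibitem{fh} S. FERENCZI, P. HUBERT: Minimality and unique ergodicity of Veech 1969 type interval exchange transformations, arXiv:2103.09018. Statement numbers refer to the version of March 2021.

\bibitem{fu} H. FURSTENBERG: Strict ergodicity and transformation of the torus, Amer. J. Math. 83 (1961), 573--601.

\bibitem{gp} M. GUENAIS, F. PARREAU: Valeurs propres de transformations li\'ees aux rotations irrationnelles et aux fonctions en escalier, arXiv:math/0605250.

\bibitem{kea} M.S. KEANE: Interval exchange transformations, Math. Z. 141 (1975), 25--31.

\bibitem{mer} K.D. MERRILL: Cohomology of step functions under irrational rotations, Israel J. Math. 52 (1985), 320--340.

\bibitem{or} I. OREN: Admissible functions with multiple discontinuities, Israel J. Math. 42 (1982), 353--360.

\bibitem{sat} E.A. SATAEV: The number of invariant measures for flows on orientable surfaces, Izv. Akad. Nauk SSSR Ser. Mat. 39 (1975), 860--878.

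\bibitem{tr} R. TREVI\~NO: On the ergodicity of flat surfaces of finite area, arXiv:1211.1313.

\bibitem{ve69} W.A. VEECH: Strict ergodicity in zero dimensional dynamical systems and the Kronecker-Weyl theorem mod 2, Trans. Amer. Math. Soc. 140 (1969), 1--33.

\bibitem{ve75} W.A. VEECH: Finite group extensions of irrational rotations, Israel J. Math. 21 (1975), 240--259.

\end{thebibliography}
\end{document}
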